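\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{A cut-and-paste proof that the Kakimizu complex is simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kakimizu complex of a knot records which minimal genus Seifert surfaces can be made disjoint. Schultens used least area surfaces to show that it is simply connected. We give a short, elementary proof. A loop is represented by a cyclic sequence of embedded surfaces, and these are moved off one fixed Seifert surface by innermost surgeries.
\end{abstract}

A knot may bound many minimal genus Seifert surfaces, no two of them isotopic. Kakimizu \cite{K} arranged their isotopy classes into a simplicial complex, in which simplices come from disjoint surfaces. This complex is connected by work of Scharlemann and Thompson \cite{ST}. Sakuma and Shackleton \cite{SSh} obtained simple connectivity for atoroidal knots of genus one, and Schultens \cite{S} obtained it for all knots. Przytycki and Schultens \cite{PS} then proved that the complex is contractible. A recent preprint of Pan, You, Zhou and Chen \cite{PYZC} extends contractibility to the complex of incompressible Seifert surfaces.

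Cutting and pasting is performed on surfaces, whereas vertices are isotopy classes. Much of the work in the known proofs goes into bridging this gap. In \cite{S} and \cite{PYZC} the bridge is the theory of least area surfaces, with its existence, disjointness and compactness theorems. In \cite{PS} a projection map and an ordering of the vertices are shown to be independent of representatives, by means of theorems of Oertel \cite{O} and Sakuma \cite{Sa} on surfaces with simplified intersection.

We observe that simple connectivity requires none of this. Every loop can be represented by a cyclic sequence of surfaces, each disjoint from the next, provided that an isotopy class is allowed to occur many times. Once that is done, no construction has to be well defined on isotopy classes. We fix a surface $R$ and reduce the intersections of the sequence with $R$. At each step we work along a region that is minimal under inclusion, and this choice keeps the altered surface disjoint from its neighbors. Apart from general position, isotopy extension and the construction of the infinite cyclic cover, the only result quoted in the proof is the bigon criterion for curves on a torus. Connectedness comes out of the same argument.

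Several of the ingredients are borrowed. The cut-and-paste in the cyclic cover, with its Euler characteristic count, goes back to \cite{ST} and \cite[Theorem 2.1]{K}, and is also the basic construction of \cite{S} and \cite{PS}. Surgering an extremal surface first is the idea behind the domination argument of \cite{PS}, which is the closest earlier proof, and behind Hatcher's flow on arc complexes \cite{H}. Working with submanifolds instead of isotopy classes is familiar from fine curve complexes; see \cite{BHW} and \cite{DHNS}. Herrmann and Quintanilha \cite{HQ} took this point of view for hypersurfaces in a homology class. They proved simple connectivity when there is no constraint on the genus, passing to isotopy classes in dimension two, and they proved connectedness for norm-minimizing surfaces. Our contribution is to combine these ideas in Lemmas \ref{cycles} and \ref{reduce} so that the theory of preferred representatives drops out.

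Sections \ref{prelim} and \ref{cover} fix notation and recall standard facts. Section \ref{key} contains the two lemmas, and Section \ref{main} deduces Theorem \ref{sc}, that the Kakimizu complex is simply connected. Sections \ref{note} and \ref{remarks} comment on the reach of the method and are not needed for the proof.

\section{Preliminaries} \label{prelim}

Let $K$ be a knot in $\mathbb S^3$, with exterior $E$ and genus $g$. We work smoothly and round corners without comment. A {\em Seifert surface} is a compact, connected, orientable surface properly embedded in $E$ whose boundary is one longitude. Its Euler characteristic is at most $1-2g$, with equality exactly when it has minimal genus. Isotopies may move the boundary within $\partial E$, and $[S]$ denotes the isotopy class of $S$. When we call two surfaces transverse, we also require their boundaries to be transverse in $\partial E$.

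\begin{defn}
The {\em Kakimizu complex} $MS(K)$ has one vertex for each isotopy class of minimal genus Seifert surfaces. Finitely many vertices span a simplex when they have pairwise disjoint representatives.
\end{defn}

We will use two standard facts.

\begin{enumerate}
\item[(F1)] Two transverse longitudes in $\partial E$ that intersect form a {\em bigon}, that is, a disk bounded by one arc of each curve whose interior misses both curves. This is the bigon criterion; see \cite[Proposition 1.7]{FM}.

\item[(F2)] Let $S$ be a minimal genus Seifert surface, and let $D$ be a disk in the interior of $E$ with $D\cap S=\partial D$. Surger $S$ along $D$ and discard any closed component. The result is a minimal genus Seifert surface, and $\partial D$ bounds a disk in $S$. Indeed, the surgery cannot raise the genus, and it would lower the genus if $\partial D$ bounded no disk in $S$.
\end{enumerate}

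Fix a minimal genus Seifert surface $R$ for the rest of the paper. We write $|X|$ for the number of components of $X$.

\begin{defn}
The {\em complexity} of a Seifert surface $S$ transverse to $R$ is
\[c(S)=(|\partial S\cap\partial R|,\ |S\cap R|).\]
The complexity of a finite family of such surfaces is the sum of the complexities of its members. Complexities are compared lexicographically, so they are well ordered.
\end{defn}

\begin{defn}
A {\em cycle} is a sequence $S_1,\dots,S_n$ of minimal genus Seifert surfaces, indexed modulo $n$ and each transverse to $R$, such that $S_j\cap S_{j+1}=\emptyset$ for all $j$. The vertices $[S_j]$ and $[S_{j+1}]$ are equal or adjacent, so a cycle determines a loop in $MS(K)$.
\end{defn}

\section{A few facts about the infinite cyclic cover} \label{cover}

Let $p\colon\tilde E\to E$ be the infinite cyclic cover, and let $\tau$ generate its deck group. For any Seifert surface $S$, the space $\tilde E$ is a bi-infinite stack of copies of $E$ cut along $S$; see \cite{Ro}. Thus a lift $\tilde S$ of $S$ divides $\tilde E$ into two closed connected sets that meet in $\tilde S$. The set $A(\tilde S)$ {\em above} $\tilde S$ contains $\tau^k\tilde S$ for $k>0$, and the set $B(\tilde S)$ {\em below} $\tilde S$ contains $\tau^k\tilde S$ for $k<0$. The region strictly between two consecutive lifts of $S$ projects homeomorphically onto $E\setminus S$.

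Suppose that $\tilde S$ and $\tilde T$ are disjoint lifts of Seifert surfaces. Then
\begin{equation}\label{nest}
\tilde T\cap B(\tilde S)\neq\emptyset \quad\Longrightarrow\quad B(\tilde T)\subset B(\tilde S)\setminus\tilde S.
\end{equation}
Indeed, $\tilde T$ is connected, so it misses $A(\tilde S)$. The connected set $A(\tilde S)$ therefore lies strictly on one side of $\tilde T$. It contains $\tau^k\tilde T$ for large $k$, so it misses $B(\tilde T)$.

\section{Key Lemmas} \label{key}

The first lemma takes us from isotopy classes to surfaces.

\begin{lem}\label{cycles}
Every loop in $MS(K)$ is freely homotopic to the loop determined by a cycle.
\end{lem}

\begin{proof}
We may start with an edge loop $v_0,\dots,v_m=v_0$. By isotopy extension, every representative of $v_j$ is disjoint from some representative of $v_{j+1}$. So we can successively choose representatives $S_0,\dots,S_m$, each disjoint from the next.

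It remains to close up this sequence. Let $F_t$, $0\le t\le1$, be an isotopy from $S_m$ to $S_0$. A parallel copy of $F_t$ is disjoint from $F_s$ for all $s$ near $t$. By compactness of $[0,1]$, there are $0=t_0<\dots<t_k=1$ and representatives $G_1,\dots,G_k$ of $v_0$ such that $G_l$ misses $F_{t_{l-1}}\cup F_{t_l}$. In the cyclic sequence
\[S_0,\ \dots,\ S_m,\ G_1,\ F_{t_1},\ G_2,\ \dots,\ F_{t_{k-1}},\ G_k\]
each surface is disjoint from the next, and the added surfaces all represent $v_0$. A small perturbation makes every surface transverse to $R$ and preserves this disjointness.
\end{proof}

The second lemma simplifies one member of a family without creating new intersecting pairs. The members need not be transverse to one another.

\begin{lem}\label{reduce}
Let $S_1,\dots,S_n$ be minimal genus Seifert surfaces transverse to $R$, at least one of which meets $R$. Then there are an index $i$ and a minimal genus Seifert surface $S'$ transverse to $R$ such that:
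\begin{enumerate}
\item[(a)] $S'$ is isotopic to $S_i$ or disjoint from $S_i$;
\item[(b)] $S'$ is disjoint from every $S_j$ that is disjoint from $S_i$;
\item[(c)] $c(S')<c(S_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
There are three cases. The first two are the usual innermost disk arguments, applied to the whole family at once.

\step{Case 1:} Some $\partial S_j$ meets $\partial R$.

\smallskip
Among all bigons formed by $\partial R$ with one of the $\partial S_j$, choose one, $D$, that is minimal under inclusion. There is at least one by (F1). Say that $D$ is formed with $\partial S_i$. If $S_j$ is disjoint from $S_i$, then it misses $D$. Otherwise the essential curve $\partial S_j$ would meet $D$ in arcs with both ends on $\partial R$, and an outermost such arc would cut off a smaller bigon.

Push $S_i$ across $D$ by an isotopy supported in a small neighborhood of $D$ in $E$, and perturb the result to be transverse to $R$. This gives a surface $S'$ satisfying (a) and (b), with $|\partial S'\cap\partial R|=|\partial S_i\cap\partial R|-2$.

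\medskip
From now on every $\partial S_j$ misses $\partial R$, so every $S_j\cap R$ consists of circles.

\step{Case 2:} A circle of some $S_j\cap R$ bounds a disk in $R$.

\smallskip
Among all such disks, for all $j$, choose one, $D$, that is minimal under inclusion. Say that $\partial D\subset S_i$. A circle of any $S_j\cap R$ that met $D$ but not $\partial D$ would bound a smaller disk. Hence $D\cap S_i=\partial D$, and $D$ misses every $S_j$ that is disjoint from $S_i$.

Take a nearby parallel copy of $S_i$ on the side to which $D$ is attached. Surger it along the subdisk of $D$ that it cuts off, and discard any closed component. By (F2) this gives a minimal genus Seifert surface $S'$. It misses $S_i$ and lies close to $S_i\cup D$, so (a) and (b) hold. Its boundary misses $\partial R$, and the surgery has removed a circle of intersection with $R$, so (c) holds.

\step{Case 3:} No circle of any $S_j\cap R$ bounds a disk in $R$.

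\smallskip
Fix a lift $\tilde R$ of $R$. The lifts of $S_1,\dots,S_n$ that meet $\tilde R$ form a finite nonempty set. Choose one of them, $\tilde S$, for which
\[P=\tilde R\cap B(\tilde S)\]
is minimal under inclusion. Say that $\tilde S$ is a lift of $S_i$. See Figure \ref{fig}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,1.7)--(8,1.7) node[right]{$\tau\tilde R$};
\draw (0,0)--(8,0) node[right]{$\tilde R$};
\draw (0,-1)--(1,-1)--(3,1)--(5,1)--(7,-1)--(8,-1) node[right]{$\tilde S$};
\draw[line width=2pt] (2,0)--(6,0);
\node[above] at (4,0) {$P$};
\draw[dashed] (0,-1.2)--(1.08,-1.2)--(2.08,-0.2)--(5.92,-0.2)--(6.92,-1.2)--(8,-1.2);
\node[below] at (4,-0.2) {$T^{down}$};
\draw[dashed] (0,0.2)--(1.92,0.2)--(2.92,1.2)--(5.08,1.2)--(6.08,0.2)--(8,0.2);
\node[above] at (0.9,0.2) {$T^{up}$};
\end{tikzpicture}
\caption{\textsl{A cross-section of $\tilde E$ in Case 3}}
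\label{fig}
\end{figure}

\step{Claim 1:} If a lift $\tilde T$ of one of the $S_j$ misses $\tilde S$, then it misses $P$.

\smallskip
Otherwise $\tilde T$ meets both $\tilde R$ and $B(\tilde S)$. By (\ref{nest}) we have $\tilde R\cap B(\tilde T)\subset P\setminus\tilde S$. Since $P$ meets $\tilde S$, this contradicts the minimality of $P$ and proves Claim 1.

\medskip
In particular $\tau^{-1}\tilde S$ misses $P$. It lies in $B(\tilde S)$, so it misses all of $\tilde R$. It also meets $\tau^{-1}\tilde R\subset B(\tilde R)$. Applying (\ref{nest}), and then $\tau$, we find that
\begin{equation}\label{between}
B(\tau^{-1}\tilde S)\subset B(\tilde R)\setminus\tilde R
\qquad\text{and}\qquad
B(\tilde S)\subset B(\tau\tilde R)\setminus\tau\tilde R.
\end{equation}

The frontier of $B(\tilde S)\cap B(\tilde R)$ is $P\cup(\tilde S\cap B(\tilde R))$. Push it slightly into the interior of $B(\tilde S)\cap B(\tilde R)$ to obtain a surface $T^{down}$. Push the frontier of $B(\tilde S)\cup B(\tilde R)$ slightly out of that set to obtain a surface $T^{up}$. Both surfaces are compact and two-sided, hence orientable. By (\ref{between}), $T^{down}$ lies strictly between $\tau^{-1}\tilde S$ and $\tilde S$, and $T^{up}$ lies strictly between $\tilde R$ and $\tau\tilde R$. So $p$ embeds each of them in $E$, and $p(T^{down})$ misses $S_i$.

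The circles $\partial\tilde S$ and $\partial\tilde R$ are disjoint and essential in the annulus $\partial\tilde E$. The boundary of $T^{down}$ is a parallel copy of the lower one, and the boundary of $T^{up}$ is a parallel copy of the upper one. Hence each of $p(T^{down})$ and $p(T^{up})$ consists of one Seifert surface and possibly some closed surfaces. Let $S'$ be the Seifert surface in $p(T^{down})$. It satisfies (a).

\step{Claim 2:} $S'$ has minimal genus.

\smallskip
No circle of $S_i\cap R$ bounds a disk in $S_i$. Otherwise an innermost such disk would meet $R$ only in its boundary, and by (F2) that boundary would bound a disk in $R$. So none of the pieces into which $\tilde S\cap\tilde R$ cuts $\tilde S$ and $\tilde R$ is a disk or a closed surface. Each piece therefore has $\chi\le0$.

The surfaces $T^{down}$ and $T^{up}$ are assembled from copies of these pieces by gluing along circles, and each piece is used exactly once. Thus all their components have $\chi\le 0$, and
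\[\chi(T^{down})+\chi(T^{up})=\chi(\tilde S)+\chi(\tilde R)=2(1-2g).\]
Since $p(T^{up})$ has a Seifert surface as a component, $\chi(T^{up})\le1-2g$. Hence $\chi(S')\ge\chi(T^{down})\ge1-2g$, which proves Claim 2.

\medskip
To verify (b), let $S_j$ be disjoint from $S_i$. By Claim 1, the closed set $p^{-1}(S_j)$ misses the compact set $\tilde S\cup P$. It therefore misses $T^{down}$ if the push is small enough.

To verify (c), note that $T^{down}$ misses $\tau^k\tilde R$ for $k\ge0$. Near $\tau^k\tilde R$ with $k<0$ it is a parallel copy of $\tilde S$, so it meets $\tau^k\tilde R$ transversely, in as many circles as $\tilde S$ does. Hence $S'$ is transverse to $R$, its boundary misses $\partial R$, and
\[|S'\cap R|\le|S_i\cap R|-|\tilde S\cap\tilde R|<|S_i\cap R|. \qedhere\]
\end{proof}

\section{The Kakimizu complex is simply connected} \label{main}

\begin{thm}\label{sc}
For every knot $K$ in $\mathbb S^3$, the complex $MS(K)$ is connected and simply connected.
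\end{thm}

\begin{proof}
Represent a given vertex by a surface transverse to $R$, and apply Lemma \ref{reduce} repeatedly with $n=1$. Each step leads to an equal or adjacent vertex and lowers the complexity. The process ends at a surface disjoint from $R$. Thus every vertex is joined to $[R]$ by a path.

Now fix a free homotopy class of loops. By Lemma \ref{cycles} it is represented by a cycle. Among all cycles that represent it, choose one, $S_1,\dots,S_n$, of least complexity.

Suppose that some $S_j$ meets $R$, and let $i$ and $S'$ be given by Lemma \ref{reduce}. By (b) and (c), replacing $S_i$ with $S'$ produces a cycle of smaller complexity. If $S'$ is isotopic to $S_i$, the loop is unchanged. Otherwise, by (a) and (b), each of the triples
\[S_{i-1},\ S_i,\ S' \qquad\text{and}\qquad S_i,\ S_{i+1},\ S'\]
consists of pairwise disjoint surfaces, and so determines a simplex of dimension at most two. The old loop is homotopic to the new one across these simplices. Either way we contradict the choice of the cycle.

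Hence every $S_j$ misses $R$. For each $j$ the surfaces $R,S_j,S_{j+1}$ are then pairwise disjoint. The loop lies in the closed star of $[R]$, which is a cone, so it is null-homotopic.
\end{proof}

\section{A note on contractibility} \label{note}

Lemma \ref{reduce} makes no reference to a cyclic order, so it also applies in higher dimensions.

\begin{thm}\label{higher}
Let $Z$ be a finite subcomplex of $MS(K)$. Suppose that its vertices can be given representatives so that the two ends of each edge of $Z$ receive disjoint surfaces. Then the inclusion of $Z$ in $MS(K)$ is null-homotopic.
\end{thm}

\begin{proof}
Consider families $(S_z)$ of minimal genus Seifert surfaces transverse to $R$, indexed by the vertices of $Z$, in which adjacent vertices receive disjoint surfaces. Each family defines a simplicial map $z\mapsto[S_z]$, and by hypothesis one of these maps is the inclusion. If some $S_z$ meets $R$, Lemma \ref{reduce} gives a new family of smaller complexity. By (a) and (b), the images of any simplex of $Z$ under the old and new maps lie in a common simplex, so the two maps are homotopic. After finitely many steps the image lies in the closed star of $[R]$.
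\end{proof}

By \cite[Theorems 2 and 4]{S}, each vertex has a relative least area representative, and such representatives of adjacent vertices are disjoint. If one quotes this, the hypothesis of Theorem \ref{higher} always holds, and one recovers the contractibility theorem of \cite{PS} for knots. For loops, Lemma \ref{cycles} makes that input unnecessary.

\section{Further remarks} \label{remarks}

The proof of Theorem \ref{sc} never uses irreducibility of $E$. It applies without change to a knot in any integral homology $3$-sphere.

Minimality of the genus is used in (F2) and in Claim 2. If the surfaces are only assumed incompressible, the surface produced in Case 3 may be compressible. The argument as it stands therefore does not cover the larger complex studied in \cite{PYZC}.

\end{document}
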